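\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\assume}[2]{\bigskip\noindent\textbf{Assumption #1} \emph{(#2)}.}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Iu}{\overline I}
\newcommand{\Il}{\underline I}

\begin{document}

\title{Sharp identification of reform effects and their causal channels when selection depends on unobservables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\small
We study reforms that change both who is treated and which version of the treatment they receive. Doerr and Strittmatter (2020) derive the policy effect of such a reform, and its direct and indirect components, under two conditional independence assumptions. We remove both. The unobserved composition of participants, of non-participants and of every type of course may change up to a chosen concave envelope. The exclusion restriction and the common trends may fail by chosen margins. For all these choices, any finite number of courses and any bounded outcome, we characterise the exact joint identified set of the time, policy, direct and indirect effects. The key step shows that one accounting inequality, which limits the inflow into a group by the outflow from the others, exhausts the links between the groups. The sharp bounds on the policy effect have a closed form. Those on the direct effect have a closed form in two leading cases and are NP-hard to evaluate in general. We also show that the original assumptions identify the direct effect only if a second common trend is added.
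\end{abstract}

\noindent{\small JEL-Classification: C14, C21, J68}

\section{Introduction}

Reforms of existing programmes are often evaluated by Difference-in-Differences (DiD). The change in the outcomes of participants is compared with the change in the outcomes of non-participants. This presupposes that each group consists of similar people before and after the reform. Many reforms are designed to make them different: they change who is admitted and which version of the programme a person receives.

The usual remedy is to condition on observed characteristics (Abadie, 2005; Sant'Anna and Xu, 2023). Building on Rinne, Uhlendorff and Zhao (2013), Doerr and Strittmatter (2020, henceforth DS) identify the policy effect from conditional independence, common trends and an exclusion restriction on the untreated. With a second, sequential independence assumption they split it into a direct effect and an effect of the course composition. Recent work on mediation in DiD designs admits selection on unobservables that is stable over time. Huber and Oberh\"ansli (2026) assume for repeated cross sections that the law of potential outcomes and mediators, given treatment and covariates, is the same in both periods. Deng, Wei and Ouyang (2026) and Ban, Chen and K\'edagni (2026) follow the same individuals in a panel. Neither route is open when a reform changes the selection of successive cohorts on unobservables.

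Our first contribution is to determine how the unobserved compositions of several groups can change together. People who enter one group must have left another. Theorem~\ref{t:realloc} shows that this accounting inequality is the \emph{only} link between the groups, and that a single selection model attains the limits for all groups at once. Theorem~\ref{t:policy} then gives the sharp bounds on the policy effect in closed form. They contain the formula of DS as a special case, and Corollary~\ref{c:point} states exactly when they collapse to a point.

Second, we characterise the joint identified set of all channels when both selection stages depend on unobservables (Theorem~\ref{t:main}). This is our main result. It covers the whole range from conditional independence to no restriction at all. One would like a closed form for this set as well. We give one when the composition of participants is stable, and one for the direct effect when selection is simultaneous. We also prove that no formula for the general case can be evaluated in polynomial time unless $\mathrm P=\mathrm{NP}$.

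Third, we show that the assumptions of DS, as displayed, do not identify the direct effect. Corollary~\ref{c:ds} gives the interval that remains and the condition that closes it.

Bounds for a single group are well understood. Our Lemma~\ref{l:env} is the rearrangement argument behind Lee (2009) and Dorn and Guo (2023), and describing a pair of distributions by a curve goes back to Blackwell (1953); see also Dong, Roth and Su (2022). De Chaisemartin and D'Haultf\oe uille (2018) and Rathnayake et al.\ (2024) derive trimming bounds in DiD designs. Manski (1997), Sj\"olander (2009), Kroft, Mourifi\'e and Vayalinkal (2024) and Kwon and Roth (2024) derive bounds with an endogenous allocation or mediator. The closest sensitivity model is that of Ding and VanderWeele (2016), whose bounds were improved by Sj\"olander and Waernbaum (2024). They limit the change in the composition of each mediator group by a likelihood ratio. They treat one selection stage, and they also restrict the outcome regression, which we do not. The sharp bounds of Frauen, Melnychuk and Feuerriegel (2023) exclude confounding between mediator and outcome. Those of Ohnishi and Li (2026) are sharp one mediator value at a time. Ohnishi (2026) and Qi and Xiong (2026) show in other models that separately sharp bounds need not be jointly attainable. To our knowledge, neither Theorem~\ref{t:realloc} nor a sharp result for the two-stage reform decomposition has appeared before.

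Section~\ref{s:id} contains the parameters, assumptions and results. Section~\ref{s:app} illustrates them with the German reform of vocational training, and Section~\ref{s:con} concludes. All proofs are in the Appendix.

\section{Identification of reform effects and causal channels}\label{s:id}

\subsection{Parameters of interest}

An individual belongs to the pre-reform cohort $T=0$, which faces the mandatory system $S=m$, or to the post-reform cohort $T=1$, which faces the voucher system $S=v$. Participation is $D\in\{0,1\}$. If trained under system $s$, the individual takes course $C(s)\in\{1,\dots,K\}$. The potential outcome in period $t$ under system $s$ and course $c$ is $Y_t(s,c)$, where $c=0$ means no training. Outcomes lie in a closed set $\Y\subseteq[0,1]$ that contains $0$ and $1$. This covers employment and rescaled bounded earnings. We observe $T$, $D$, a real covariate vector $X$, the course $C=D\cdot C(S)$ and the outcome $Y=Y_T(S,C)$.

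Let $V$ collect all potential courses and outcomes, and let $\mu_{dt}(x)=E[Y|D=d,T=t,X=x]$. The target population consists of the post-reform participants. We write $E_*$ and $Pr_*$ for expectations and probabilities given $D=1,T=1$. Six counterfactual means describe the reform. For $s\in\{m,v\}$,
\begin{align*}
\theta_s&=E_*[Y_1(m,C(s))], & \theta_0&=E_*\big[E[Y_1(m,0)|D=0,T=1,X]\big],\\
a_s&=E_*[Y_0(m,C(s))], & a_0&=E_*\big[E[Y_0(m,0)|D=0,T=1,X]\big].
\end{align*}
The policy effect, the direct effect, the indirect effect and the time effect are
\[
\gamma^p=E_*[Y]-\theta_m,\qquad \rho=E_*[Y]-\theta_v,\qquad \delta=\theta_v-\theta_m,\qquad \gamma^{bc}=\theta_0-a_0 .
\]
The first three are the parameters of DS, and $\gamma^p=\rho+\delta$. The last equals their time effect under their independence assumption. Their overall and selection effects also involve the outcomes of participants without training. We do not need these and do not bound them.

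The \emph{identified set} of a parameter consists of its values under all laws of $(V,D,T,X)$ that satisfy the assumptions and reproduce the law of the observed data. It is empty if the data refute the assumptions. Conditional statements are meant for almost every $x$ in the target population, and we usually suppress $x$.

\subsection{Identification of the policy effect}

Suppose that a group has mass $p$ before and mass $q$ after the reform. An \emph{envelope from $p$ to $q$} is a continuous, concave, non-decreasing function $\beta:[0,p]\to[0,q]$ with $\beta(p)=q$. A pair of measures $(P,Q)$ with masses $(p,q)$ \emph{obeys} $\beta$ if
\[
Q(B)\le\beta(P(B))\quad\text{for all measurable } B .
\]
In words, types that had mass $z$ in the group have at most mass $\beta(z)$ afterwards. The linear envelope $\beta(z)=qz/p$ means that the composition is stable. The envelope $\min\{z,q\}$, for $q\le p$, describes monotone selection as in Lee (2009). The constant envelope $q$ imposes nothing. Bounds $\lambda\le d(Q/q)/d(P/p)\le\Lambda$ on the likelihood ratio, as in Tan (2006), correspond to
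\begin{equation}\label{e:ratio}
\beta(z)=q\min\{\Lambda z/p,\;1-\lambda(1-z/p)\}.
\end{equation}
The largest net inflow and the largest net outflow that an envelope permits are
\[
g=\max_z\{\beta(z)-z\}\ge0,\qquad \ell=g+p-q\ge0 .
\]

Let $p_d=Pr(D=d|T=0,X=x)$ and $q_d=Pr(D=d|T=1,X=x)$. The researcher chooses envelopes $\beta_d$ from $p_d$ to $q_d$ and a number $\varepsilon\in[0,1]$. All such choices may depend on $x$ in a Borel measurable way.

\assume{1a}{Bounded Change in Selection} For $d\in\{0,1\}$, the measures
\[
P_d=Pr(V\in\cdot,D=d|T=0,X=x),\qquad Q_d=Pr(V\in\cdot,D=d|T=1,X=x)
\]
obey $\beta_d$. Moreover, $|(P_0+P_1)(B)-(Q_0+Q_1)(B)|\le\varepsilon$ for all $B$.
\bigskip

Only the \emph{change} in selection is restricted. Participants and non-participants may differ arbitrarily within a cohort. With $\varepsilon=0$ the two cohorts are comparable given $X$, and with $\varepsilon=1$ they need not be comparable at all. The results stay the same if the assumption is imposed only on $(C(m),Y_0(m,0),\dots,Y_0(m,K))$, because the proof that the bounds are valid uses only this subvector.

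\assume{2}{Support} $Pr(T=0|X=x)>0$ and $q_0>0$.

\assume{3}{Approximate Exclusion Restriction} $|\theta_0-E_*[\mu_{01}(X)]|\le\kappa_0$.

\assume{4}{Approximate Common Trends} $|\theta_s-a_s-\gamma^{bc}|\le\kappa_s$ for $s\in\{m,v\}$.
\bigskip

The margins $\kappa_0,\kappa_m,\kappa_v\in[0,\infty]$ are in the spirit of Manski and Pepper (2018) and Rambachan and Roth (2023). Given their independence assumption, the exclusion restriction and the common trend of DS are the case $\kappa_0=\kappa_m=0$, $\kappa_v=\infty$.

We need the following result for participation and again for courses, so we state it for any finite set of groups $j$. Let $\beta_j$ be an envelope from $p_j$ to $q_j$ with outflow $\ell_j$, where $\sum_jp_j=\sum_jq_j=1$. Call a system of measures $(P_j,Q_j)_j$ on a common space \emph{admissible} if each pair obeys $\beta_j$ and $|\sum_jP_j(B)-\sum_jQ_j(B)|\le\varepsilon$ for all $B$. Define the \emph{tightened envelopes}
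\begin{equation}\label{e:tight}
\beta_j^*(z)=\min\Big\{\beta_j(z),\;z+\varepsilon+\sum_{k\ne j}\ell_k\Big\}.
\end{equation}
We write $PN$ for the image of a measure $P$ under a Markov kernel $N$.

\begin{theorem}[Reallocation]\label{t:realloc}
\begin{enumerate}
\item[(i)] Each $\beta_j^*$ is an envelope. In every admissible system, $(P_j,Q_j)$ obeys $\beta_j^*$.
\item[(ii)] There is one admissible system $(P_j^*,Q_j^*)_j$ on a standard Borel space with the following property. For every $j$ and every pair $(F,G)$ on a standard Borel space that obeys $\beta_j^*$, some Markov kernel $N$ satisfies $P_j^*N=F$ and $Q_j^*N=G$.
\item[(iii)] $\beta_j^*\ne\beta_j$ for at most one $j$.
\end{enumerate}
\end{theorem}

Part (ii) says that, after tightening, the counterfactual outcome distributions of the groups can be chosen independently of each other.

For a measure $F$ under which an outcome $Y$ is defined, let
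\[
\Iu(\beta,F)=\int_0^1\beta(F(Y>y))\,dy,\qquad \Il(\beta,F)=q-\int_0^1\beta(F(Y<y))\,dy .
\]
Let $F_0=Pr(Y\in\cdot,D=0|T=0,X=x)$ and $F_1=Pr((C,Y)\in\cdot,D=1|T=0,X=x)$. Both are observed. Put
\[
L_d=\Il(\beta_d^*,F_d)/q_d,\qquad U_d=\Iu(\beta_d^*,F_d)/q_d .
\]
Finally, let $[\underline\theta_0,\overline\theta_0]$ be the set of points of $[0,1]$ within distance $\kappa_0$ of $E_*[\mu_{01}(X)]$.

\begin{theorem}[Policy effect]\label{t:policy}
Under Assumptions 1a, 2, 3 and 4 with $\kappa_v=\infty$, the identified set of $\gamma^p$ consists of the values $E_*[Y]-\theta_m$ with $\theta_m\in[0,1]$ and
\[
\underline\theta_0+E_*[L_1-U_0]-\kappa_m\;\le\;\theta_m\;\le\;\overline\theta_0+E_*[U_1-L_0]+\kappa_m .
\]
\end{theorem}

With linear envelopes, $L_d=U_d=\mu_{d0}$. If also $\kappa_0=\kappa_m=0$, then $\theta_m$ equals
\[
\theta^{DiD}=E_*[\mu_{10}(X)+\mu_{01}(X)-\mu_{00}(X)],
\]
which is the result of DS in regression form.\footnote{We read the last two terms of their displayed formulas as enclosed in a bracket, as their derivation requires. They assume independence of means, whereas we restrict distributions. For linear envelopes only the equality of means is used.} Within our family, this is essentially the only case of point identification.

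\begin{corollary}\label{c:point}
In Theorem~\ref{t:policy}, let $\kappa_0=\kappa_m=0$ and $0<\theta^{DiD}<1$. Suppose that $0<p_1<1$, that $p_1\ne q_1$, and that $Y$ is non-degenerate under $F_0$ and under $F_1$. Then $\gamma^p$ is point identified if and only if $\beta_0$ and $\beta_1$ are linear. If $\varepsilon=0$, Assumption 1a with linear envelopes is equivalent to independence of $V$ and $(D,T)$ given $X=x$.
\end{corollary}

\subsection{Identification of causal channels}

We now turn to the second selection stage. Let
\[
r_c=Pr_*(C(v)=c|X=x),\qquad n_c=Pr_*(C(m)=c|X=x).
\]
The shares $r_c$ are observed. The shares $n_c$ are not, because post-reform participants may differ from their predecessors. For every possible vector $n$, the researcher chooses envelopes $b_c$ from $n_c$ to $r_c$, measurably in $(x,n)$. An example is (\ref{e:ratio}) with fixed $\lambda$ and $\Lambda$. If $n_c=0$, the only envelope is $b_c(0)=r_c$. Let $W=(Y_t(m,c):t\in\{0,1\},\,1\le c\le K)$.

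\assume{1b}{Bounded Change in Course Selection} For every course $c$, the measures $Pr_*(W\in\cdot,C(m)=c|X=x)$ and $Pr_*(W\in\cdot,C(v)=c|X=x)$ obey $b_c$.
\bigskip

If both potential courses are independent of $W$, the assumption holds with linear envelopes. Linear envelopes also permit sorting on unobservables, provided that each course has the same composition under both systems. With $b_c\equiv r_c$ the assumption is empty.

Consider a candidate $H$ for the law of $(C(m),Y_0(m,C(m)))$ in the target population given $X=x$. Let $H_c=H(\{c\}\times\cdot)$, and let $n_c$ be its mass. Let $b_c^*$ be the resulting envelopes, tightened by (\ref{e:tight}) with $\varepsilon=0$. For $z\in[0,1]$ define
\[
R(z)=\max\Big\{E_*\Big[\sum_cb_c^*(z_c(X))\Big]:\;0\le z_c\le n_c,\;E_*\Big[\sum_cz_c(X)\Big]=z\Big\}.
\]

\begin{theorem}[All channels]\label{t:main}
Under Assumptions 1a, 1b and 2, the vector $(\theta_0,\theta_m,\theta_v,a_0,a_m,a_v)$ belongs to the identified set if and only if $\theta_0,\theta_m\in[0,1]$, $E_*[L_0]\le a_0\le E_*[U_0]$, and there are probability measures $H$ on $\{1,\dots,K\}\times\Y$, measurable in $x$, such that
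\begin{enumerate}
\item[(a)] $(F_1,q_1H)$ obeys $\beta_1^*$ and $a_m=E_*[\int y\,dH]$,
\item[(b)] $E_*[\sum_c\Il(b_c^*,H_c)]\le a_v\le E_*[\sum_c\Iu(b_c^*,H_c)]$,
\item[(c)] $1-R(1-\theta_m)\le\theta_v\le R(\theta_m)$.
\end{enumerate}
\end{theorem}

Assumptions 3 and 4 involve only these six means. Intersecting with them therefore gives the exact joint identified set of $(\gamma^{bc},\gamma^p,\rho,\delta)$. The same holds for any other restriction on the six means.

The theorem replaces the search over all laws of $V$ by a search over one law of a course and an outcome. For a binary outcome this means $2K$ numbers for each $x$. Once the shares $n$ are fixed, all conditions are convex. If $\beta_1$ is linear, no search over $H$ remains. Let $\mu_{10}(x,c)=E[Y|C=c,T=0,X=x]$ and
\[
\theta^{C}=E_*[\mu_{10}(X,C)+\mu_{01}(X)-\mu_{00}(X)].
\]

\begin{corollary}\label{c:ds}
Let $0<p_1<1$ and let $\beta_1$ be linear.
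\begin{enumerate}
\item[(i)] For any $\beta_0$ and $b_c$, Theorem~\ref{t:main} holds with the single candidate $H=F_1/p_1$.
\item[(ii)] Suppose that all envelopes are linear, that $n_c>0$ whenever $r_c>0$, and that Assumptions 3 and 4 hold with $\kappa_0=\kappa_m=0$. Let $0<\theta^{DiD}<1$. Then $\theta_m=\theta^{DiD}$, and the identified set of $\theta_v$ is
\[
[\theta^C-\kappa_v,\;\theta^C+\kappa_v]\;\cap\;[1-R(1-\theta^{DiD}),\;R(\theta^{DiD})].
\]
Every value in it arises in a model in which the components of $V$ are mutually independent and independent of $(D,T)$, given $X$. For $\kappa_v=\infty$, the set is a point if and only if $n=r$ for almost every $x$.
\end{enumerate}
\end{corollary}

The models in part (ii) satisfy the independence, exclusion and common trend assumptions of DS. Their common trend is displayed for the mandatory course composition only, so it leaves $\kappa_v=\infty$. These assumptions therefore do not identify $\rho$ when the reform changes the course shares. Their contrast $E_*[Y]-\theta^C$ equals $\rho$ once a common trend is also assumed for the voucher composition, that is, once $\kappa_v=0$.

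It is natural to ask for a formula like that of Theorem~\ref{t:policy} for the direct effect in general. The unknown shares $n$ are a real obstacle.

\begin{proposition}\label{p:hard}
With $K$ part of the input, it is NP-hard to decide whether a given value belongs to the identified set of $\rho$. This holds without covariates, with a binary outcome, linear $\beta_0$ and $b_c$, $\kappa_0=\kappa_m=\kappa_v=0$, and $\beta_1$ of the form (\ref{e:ratio}) with $\lambda=1/4$ and $\Lambda=3/2$.
\end{proposition}

The obstacle disappears if participation and course are treated as one simultaneous choice among $K+1$ groups.

\assume{1c}{Bounded Change in Simultaneous Selection} Let $V_0=(Y_0(m,c))_{c=0}^K$. The system of pairs $Pr(V_0\in\cdot,C=c|T=t,X=x)$, $t\in\{0,1\}$, indexed by $c=0,\dots,K$, is admissible for given envelopes $\alpha_c$ and given $\varepsilon$.

\begin{proposition}\label{p:sim}
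Let $F^c=Pr(Y\in\cdot,C=c|T=0,X=x)$. Under Assumptions 1c, 2, 3 and 4 with $\kappa_0=\kappa_m=\kappa_v=0$, the identified set of $\rho$ consists of the values $E_*[Y]-\theta_v$ with $\theta_v\in[0,1]$ and
\[
E_*\Big[\sum_{c\ge1}\frac{\Il(\alpha_c^*,F^c)}{q_1}-\frac{\Iu(\alpha_0^*,F^0)}{q_0}\Big]
\le\theta_v-E_*[\mu_{01}(X)]\le
E_*\Big[\sum_{c\ge1}\frac{\Iu(\alpha_c^*,F^c)}{q_1}-\frac{\Il(\alpha_0^*,F^0)}{q_0}\Big].
\]
\end{proposition}

\section{The German reform of vocational training}\label{s:app}

In 2003, Germany replaced mandatory assignment to training by vouchers and tightened the admission criteria. We use the counts published by DS to show the orders of magnitude involved. We ignore covariates and sampling error, and we set the employment rate to the hypothetical value $1/2$ in every group. The numbers are therefore illustrations and not estimates.

\subsection{The policy effect}

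DS report 69,216 participants and 420,014 reweighted non-participants before the reform, and 26,341 and 495,554 afterwards. Thus $p_1=0.1415$ and $q_1=0.0505$. Take $\varepsilon=\kappa_0=\kappa_m=0$ and the envelope (\ref{e:ratio}) with $\lambda=1/\Lambda$ for both groups. For $\Lambda\le2.8$ we have $g_1=0$ and $\ell_1=0.091$. By Theorem~\ref{t:policy}, the interval for $\gamma^p$ has width
\[
(1-1/\Lambda)+\min\{1-1/\Lambda,\;0.096\}.
\]
Combining the sharp bounds for the two groups separately would give $2(1-1/\Lambda)$.

\begin{table}[h]\centering
\caption{Width of the interval for the policy effect}
\begin{tabular}{lccccc}\hline\hline
$\Lambda$ & 1 & 1.1 & 1.25 & 1.5 & 2\\\hline
Group by group & 0 & 0.182 & 0.400 & 0.667 & 1.000\\
Sharp & 0 & 0.182 & 0.296 & 0.429 & 0.596\\\hline\hline
\end{tabular}
\end{table}

The non-participants contribute at most $0.096$ to the width, even if nothing is assumed about their composition. The reason is that only a few people can have moved into this group.

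\subsection{Channels of the policy effect}

The share of short courses rose from 21\% to 42\%, and that of long courses fell from 41\% to 19\%. With linear envelopes, $R$ is found by adding up the courses in decreasing order of $r_c/n_c$. The counts in Table 3 of DS give $R(1/2)=0.742$. For $\theta_m=1/2$ and $\kappa_v=\infty$, Corollary~\ref{c:ds} therefore leaves $\delta\in[-0.24,0.24]$. The direct effects that DS report are at most about five percentage points in size. Their sign thus rests on the second common trend.

\section{Conclusion}\label{s:con}

We have characterised what the data reveal about a reform and its channels when both types of selection depend on unobservables. One accounting inequality captures all links between the groups. It yields closed-form sharp bounds on the policy effect and an exact description of the joint set of all channels.

Three limitations remain. The number of courses is finite, so durations must be grouped. Sharpness refers to one outcome at a time, for example employment in a given month. Finally, we have studied identification and have left estimation and inference open.

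\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Abadie, A. (2005): Semiparametric difference-in-differences estimators. \emph{Review of Economic Studies} 72, 1--19.

Ban, K., Z. Chen and D. K\'edagni (2026): Difference-in-differences models in the presence of time-varying mediators and lagged outcomes. arXiv:2608.18375.

Blackwell, D. (1953): Equivalent comparisons of experiments. \emph{Annals of Mathematical Statistics} 24, 265--272.

de Chaisemartin, C. and X. D'Haultf\oe uille (2018): Fuzzy differences-in-differences. \emph{Review of Economic Studies} 85, 999--1028.

Deng, Y., H. Wei and Z. Ouyang (2026): Difference-in-differences with a mediator. arXiv:2604.24049.

Ding, P. and T. VanderWeele (2016): Sharp sensitivity bounds for mediation under unmeasured mediator-outcome confounding. \emph{Biometrika} 103, 483--490.

Doerr, A. and A. Strittmatter (2020): Identifying causal channels of policy reforms with multiple treatments and different types of selection. arXiv:2010.05221.

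Dong, J., A. Roth and W. Su (2022): Gaussian differential privacy. \emph{Journal of the Royal Statistical Society B} 84, 3--37.

Dorn, J. and K. Guo (2023): Sharp sensitivity analysis for inverse propensity weighting via quantile balancing. \emph{Journal of the American Statistical Association} 118, 2645--2657.

Frauen, D., V. Melnychuk and S. Feuerriegel (2023): Sharp bounds for generalized causal sensitivity analysis. \emph{Advances in Neural Information Processing Systems} 36.

Gale, D. (1957): A theorem on flows in networks. \emph{Pacific Journal of Mathematics} 7, 1073--1082.

Huber, M. and S. Oberh\"ansli (2026): Difference-in-differences for mediation analysis using double machine learning. arXiv:2602.23877.

Karp, R. (1972): Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, Plenum, 85--103.

Kechris, A. (1995): \emph{Classical Descriptive Set Theory}. Springer.

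Kroft, K., I. Mourifi\'e and A. Vayalinkal (2024): Horowitz-Manski-Lee bounds with multilayered sample selection. arXiv:2409.04589.

Kwon, S. and J. Roth (2024): Testing mechanisms. arXiv:2404.11739.

Lee, D. (2009): Training, wages, and sample selection: Estimating sharp bounds on treatment effects. \emph{Review of Economic Studies} 76, 1071--1102.

Manski, C. (1997): The mixing problem in programme evaluation. \emph{Review of Economic Studies} 64, 537--553.

Manski, C. and J. Pepper (2018): How do right-to-carry laws affect crime rates? \emph{Review of Economics and Statistics} 100, 232--244.

Ohnishi, Y. (2026): Sharp bounds for population and principal effects under latent sequential ignorability. arXiv:2610.14330.

Ohnishi, Y. and F. Li (2026): Sensitivity analysis for causal mediation: Bridge score, sharp sensitivity bounds, and calibration. arXiv:2605.18724.

Qi, Y. and X. Xiong (2026): The missing corner: When sharp causal bounds fail to compose. arXiv:2610.08197.

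Rambachan, A. and J. Roth (2023): A more credible approach to parallel trends. \emph{Review of Economic Studies} 90, 2555--2591.

Rathnayake, G., A. Negi, O. Bartalotti and X. Zhao (2024): Difference-in-differences with sample selection. arXiv:2411.09221.

Rinne, U., A. Uhlendorff and Z. Zhao (2013): Vouchers and caseworkers in training programs for the unemployed. \emph{Empirical Economics} 45, 1089--1127.

Sant'Anna, P. and Q. Xu (2023): Difference-in-differences with compositional changes. arXiv:2304.13925.

Sj\"olander, A. (2009): Bounds on natural direct effects in the presence of confounded intermediate variables. \emph{Statistics in Medicine} 28, 558--571.

Sj\"olander, A. and I. Waernbaum (2024): Improved sensitivity bounds for mediation under unmeasured mediator--outcome confounding. \emph{Journal of Causal Inference} 12.

Tan, Z. (2006): A distributional approach for causal inference using propensity scores. \emph{Journal of the American Statistical Association} 101, 1619--1637.

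Wang, B. and R. Wang (2016): Joint mixability. \emph{Mathematics of Operations Research} 41, 808--826.

\endgroup

\appendix
\section{Supplements to the identification results}

\subsection{Properties of envelopes}

We use Blackwell's (1953) theorem in the following form; see also Dong, Roth and Su (2022). Let $(P,Q)$ and $(F,G)$ be pairs of probability measures on standard Borel spaces. Suppose that for every measurable $f$ with values in $[0,1]$ there is such a function $f'$ with $\int f'dP\le\int f\,dF$ and $\int f'dQ\ge\int f\,dG$. Then $PN=F$ and $QN=G$ for some Markov kernel $N$.

The \emph{canonical pair} of an envelope $\beta$ lives on $[0,p]$. Its first measure $P^\beta$ is Lebesgue measure, and its second is given by $Q^\beta([0,z])=\beta(z)$.

\begin{lemma}\label{l:env}
Let $\beta$ be an envelope from $p$ to $q$.
\begin{enumerate}
\item[(i)] If $(P,Q)$ obeys $\beta$ and $0\le f\le1$, then $\int f\,dQ\le\beta(\int f\,dP)$. Hence $(PN,QN)$ obeys $\beta$ for every Markov kernel $N$. Moreover, $P(B)-Q(B)\le\ell$ for all $B$.
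\item[(ii)] The canonical pair obeys $\beta$. The positive and negative parts of $Q^\beta-P^\beta$ have masses $g$ and $\ell$. Every pair on a standard Borel space that obeys $\beta$ equals $(P^\beta N,Q^\beta N)$ for some kernel $N$.
\item[(iii)] Let $F$ have mass $p$ on $\Y$ or on $\{1,\dots,K\}\times\Y$. As $G$ ranges over the measures for which $(F,G)$ obeys $\beta$, the integral $\int y\,dG$ ranges over $[\Il(\beta,F),\Iu(\beta,F)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have
\begin{equation}\label{e:layer}
\int f\,dQ=\int_0^1Q(f>y)\,dy\le\int_0^1\beta(P(f>y))\,dy\le\beta\Big(\int f\,dP\Big),
\end{equation}
where the last step is Jensen's inequality. For kernels take $f=N(\cdot,B)$. With $z=P(B^c)$ we also have $P(B)-Q(B)=p-z-q+Q(B^c)\le p-q+\beta(z)-z\le\ell$.

(ii) The measure $Q^\beta$ has an atom $\beta(0)$ at zero and a non-increasing density on $(0,p]$. Among sets of Lebesgue measure $z$, the interval $[0,z]$ therefore has the largest mass. This gives the first two claims. For the third, match a function $f$ with the indicator of $[0,\int f\,dF]$, use (i), and apply Blackwell's theorem after normalising. If $p=0$ or $q=0$, a constant kernel suffices.

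(iii) The first inequality in (\ref{e:layer}), applied to $Y$ and to $1-Y$, gives the bounds. Put $\varphi(0)=1$ and $\varphi(z)=\inf\{y\in[0,1]:F(Y>y)\le z\}$ for $z>0$. Then $\varphi$ takes values in $\Y$ and maps $P^\beta$ to the law of $Y$ under $F$. It maps $Q^\beta$ to a measure $G$ with $G(Y>y)=\beta(F(Y>y))$ for $y<1$. If there is a course coordinate, draw it from its conditional law given $Y$ under $F$. By (i) and (ii) the resulting pair obeys $\beta$, and it attains $\Iu$. The lower bound is symmetric. Mixtures of the two measures give the values in between.
\end{proof}

The construction in (iii) is measurable in $x$. Mixing with a weight that does not depend on $x$ therefore attains every value between the averaged bounds.

\subsection{Proof of Theorem~\ref{t:realloc}}

\emph{Part (i).} Since $\ell_k\ge p_k-q_k$, we have $p_j+\sum_{k\ne j}\ell_k\ge q_j$. Thus $\beta_j^*(p_j)=q_j$, and $\beta_j^*$ is an envelope. In an admissible system, Lemma~\ref{l:env}(i) gives
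\[
Q_j(B)-P_j(B)\le\varepsilon+\sum_{k\ne j}\{P_k(B)-Q_k(B)\}\le\varepsilon+\sum_{k\ne j}\ell_k .
\]

\emph{Parts (ii) and (iii).} Add an auxiliary group with $p=q=\varepsilon$ and the constant envelope $\varepsilon$. Its outflow is $\varepsilon$. For the original groups, (\ref{e:tight}) now reads $\beta_j^*(z)=\min\{\beta_j(z),z+\sum_{k\ne j}\ell_k\}$, and we tighten the auxiliary group by the same rule. It suffices to construct a system with $\sum_jP_j^*=\sum_jQ_j^*$ over the enlarged set of groups. Deleting the auxiliary pair then leaves a difference of at most $\varepsilon$ on every set.

\emph{Step 1: inflows can be matched with outflows of other groups.} Let $g_j^*$ and $\ell_j^*$ be the inflow and outflow of $\beta_j^*$. Put $\tau_j=g_j+\ell_j$ and $\tau_j^*=g_j^*+\ell_j^*$. We have $g_j^*=\min\{g_j,\sum_{k\ne j}\ell_k\}$ and $p_j-q_j=\sum_{k\ne j}(g_k-\ell_k)$. Hence
\[
\tau_j^*=2g_j^*+p_j-q_j=\min\Big\{\tau_j,\;\sum_{k\ne j}\tau_k\Big\}.
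\]
The envelope of group $j$ changes exactly when $\tau_j>\sum_{k\ne j}\tau_k$. This can happen for at most one $j$, which proves (iii). Whether or not it happens, the numbers $\tau_j^*$ satisfy the polygon inequality $2\tau_j^*\le\sum_k\tau_k^*$.\footnote{An inequality of the same form appears in the theory of joint mixability (Wang and Wang, 2016).} Because $\sum_kg_k^*=\sum_k\ell_k^*$, this inequality is equivalent to $g_j^*\le\sum_{k\ne j}\ell_k^*$.

By the supply--demand theorem (Gale, 1957), a balanced transportation problem is feasible if no set of sources supplies more than its neighbours demand. Take supplies $g_j^*$, demands $\ell_k^*$, and all arcs with $j\ne k$. A set of two or more sources has every sink as a neighbour, and we have just checked the single sources. So there are numbers $\pi_{jk}\ge0$ with
\[
\pi_{jj}=0,\qquad\sum_k\pi_{jk}=g_j^*,\qquad\sum_j\pi_{jk}=\ell_k^* .
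\]

\emph{Step 2: construction of the types.} Let $(P_j^\circ,Q_j^\circ)$ be the canonical pair of $\beta_j^*$. Write $Q_j^\circ-P_j^\circ=\Delta_j^+-\Delta_j^-$ for the Jordan decomposition. The two parts have masses $g_j^*$ and $\ell_j^*$ and are carried by disjoint sets $Z_j^+$ and $Z_j^-$. We take such a set to be empty if the corresponding mass is zero. A \emph{type} is either one labelled point $(j,z)$ or an ordered pair $((j,z),(k,z'))$ with $j\ne k$. Define a kernel $M_j$ from $[0,p_j]$ to the types as follows.
\begin{itemize}
\item For $z\in Z_j^+$, draw $k$ with probability $\pi_{jk}/g_j^*$, draw $z'$ from $\Delta_k^-/\ell_k^*$, and return $((j,z),(k,z'))$.
\item For $z\in Z_j^-$, draw $k$ with probability $\pi_{kj}/\ell_j^*$, draw $z'$ from $\Delta_k^+/g_k^*$, and return $((k,z'),(j,z))$.
\item For any other $z$, return $(j,z)$.
\end{itemize}
Put $P_j^*=P_j^\circ M_j$ and $Q_j^*=Q_j^\circ M_j$. This pair obeys $\beta_j^*\le\beta_j$ by Lemma~\ref{l:env}. Both $\sum_j\Delta_j^+M_j$ and $\sum_j\Delta_j^-M_j$ are carried by the ordered pairs. On the pairs with labels $(j,k)$, both equal
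\[
\pi_{jk}\,(\Delta_j^+/g_j^*)\otimes(\Delta_k^-/\ell_k^*),
\]
read as zero if $\pi_{jk}=0$. Therefore $\sum_jQ_j^*=\sum_jP_j^*$.

\emph{Step 3: no information is lost.} The label $j$ occurs at most once in a type. The map that returns the point with label $j$ (and zero if there is none) thus undoes $M_j$. It sends $(P_j^*,Q_j^*)$ to $(P_j^\circ,Q_j^\circ)$. Composing it with the kernel from Lemma~\ref{l:env}(ii) gives $N$. \qed

\subsection{Proof of Theorem~\ref{t:main}}

We first rewrite (c). For $\theta_m\in[0,1]$, it holds if and only if $\theta_m=E_*[\sum_cz_c]$ and $\theta_v=E_*[\sum_cw_c]$ for measurable functions with
\begin{equation}\label{e:lens}
0\le z_c\le n_c,\qquad r_c-b_c^*(n_c-z_c)\le w_c\le b_c^*(z_c).
\end{equation}
Indeed, (\ref{e:lens}) implies (c) by the definition of $R$. Conversely, the maximum that defines $R$ is attained, since a concave and norm-continuous functional is maximised over a weakly compact convex subset of $L^2$. By concavity, $b_c^*(z)+b_c^*(n_c-z)\ge r_c$, so the interval for $w_c$ is never empty. A maximiser $z$ for $R(\theta_m)$, with $w_c=b_c^*(z_c)$, gives the upper end of (c). A maximiser $z'$ for $R(1-\theta_m)$, with $z_c=n_c-z_c'$ and $w_c=r_c-b_c^*(z_c')$, gives the lower end. The constraints (\ref{e:lens}) are convex, so all intermediate values occur.

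\emph{Necessity.} By Theorem~\ref{t:realloc}(i), the pairs in Assumption 1a obey $\beta_d^*$. Map the pair for $d=0$ by $V\mapsto Y_0(m,0)$ and the pair for $d=1$ by $V\mapsto(C(m),Y_0(m,C(m)))$. The images of $P_0$ and $P_1$ are $F_0$ and $F_1$. Lemma~\ref{l:env} gives the bounds on $a_0$. It also gives (a), where $q_1H$ is the image of $Q_1$.

The first measures in Assumption 1b sum over $c$ to the law of $W$, and so do the second. The pairs therefore form an admissible system with $\varepsilon=0$, and they obey $b_c^*$. Mapping pair $c$ by $W\mapsto Y_0(m,c)$ and applying Lemma~\ref{l:env}(iii) gives (b). Applying Lemma~\ref{l:env}(i) to $Y_1(m,c)$ and to $1-Y_1(m,c)$ gives (\ref{e:lens}) with
\[
z_c=E_*[Y_1(m,c)1\{C(m)=c\}|X],\qquad w_c=E_*[Y_1(m,c)1\{C(v)=c\}|X].
\]

\emph{Sufficiency.} Take six values and a measure $H$ that satisfy the conditions.

\emph{Step 1: marginal laws.} By Lemma~\ref{l:env}(iii), choose $G_0$ and $J_c$ such that $(F_0,G_0)$ obeys $\beta_0^*$, $(H_c,J_c)$ obeys $b_c^*$, and
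\[
a_0=E_*\Big[q_0^{-1}\int y\,dG_0\Big],\qquad a_v=E_*\Big[\sum_c\int y\,dJ_c\Big].
\]
Choose $z_c,w_c$ as in (\ref{e:lens}). Let $H_c'$ and $J_c'$ be the measures on $\{0,1\}$ with total masses $n_c$ and $r_c$ and with masses $z_c$ and $w_c$ at one. By (\ref{e:lens}), the pair $(H_c',J_c')$ obeys $b_c^*$. Now fix $x$.

\emph{Step 2: the course stage.} Apply Theorem~\ref{t:realloc}(ii) to the $K$ courses with $\varepsilon=0$. We obtain pairs $(P_c^*,Q_c^*)$ with a common sum $\Pi$. We also obtain kernels $N_c^0$ and $N_c^1$ that map pair $c$ to $(H_c,J_c)$ and to $(H_c',J_c')$. Draw a type $\xi$ from $\Pi$. Given $\xi$, draw independently
\begin{itemize}
\item $C(m)=c$ with probability $(dP_c^*/d\Pi)(\xi)$,
\item $C(v)=c$ with probability $(dQ_c^*/d\Pi)(\xi)$,
\item $Y_t(m,c)$ from $N_c^t(\xi,\cdot)$, for $t\in\{0,1\}$ and $c\ge1$.
\end{itemize}
Let $\Xi$ be the resulting law of $(C(m),C(v),W)$. Under $\Xi$, the pair for course $c$ in Assumption 1b is the image of $(P_c^*,Q_c^*)$ under a kernel, so it obeys $b_c$. The pair $(C(m),Y_0(m,C(m)))$ has law $H$, and $C(v)$ has the shares $r_c$. The means of $Y_t(m,C(s))$ are those fixed in Step 1.

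Let $\Xi(\cdot|c,y)$ be a conditional law under $\Xi$ given $C(m)=c$ and $Y_0(m,c)=y$. By changing it on an $H$-null set, we may assume that it is concentrated on this event for \emph{every} $(c,y)$.

\emph{Step 3: the participation stage.} Apply Theorem~\ref{t:realloc}(ii) to the groups $d\in\{0,1\}$. We obtain an admissible system $(\tilde P_d,\tilde Q_d)$ and kernels $N_0,N_1$ that map its pairs to $(F_0,G_0)$ and $(F_1,q_1H)$. Draw a type $\zeta$ together with $D$, from the measures $\tilde P_d$ in cohort $0$ and from the measures $\tilde Q_d$ in cohort $1$. Given $\zeta$, generate $V$ by the following rule, which depends on neither $D$ nor $T$.
\begin{itemize}
\item Draw $Y_0(m,0)$ from $N_0(\zeta,\cdot)$.
\item Draw $(c,y)$ from $N_1(\zeta,\cdot)$, and then $(C(m),C(v),W)$ from $\Xi(\cdot|c,y)$.
\item Independently of everything else, draw $Y_1(m,0)$ from the Bernoulli law with mean $\theta_0$, and each $Y_1(v,c)$ from the observed law of $Y$ given $C=c$, $T=1$, $X=x$. Set $Y_0(v,c)=0$.
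\end{itemize}
Since $V$ is generated from $\zeta$ by one kernel, Assumption 1a holds. In cohort $0$ the observed measures are $F_0$ and $F_1$. In cohort $1$ the participation shares are $q_d$. Among its participants $(c,y)$ has law $H$, so $(C(m),C(v),W)$ has law $\Xi$. Hence Assumption 1b holds and the course shares are $r_c$. The outcome laws in cohort $1$ are the observed ones by construction. The six conditional means are the prescribed ones.

\emph{Step 4: measurability.} For each $x$ we have found laws of $(V,D)$ in the two cohorts. They have prescribed marginals and means, which are Borel in $x$, and they satisfy the inequalities of Assumptions 1a and 1b. Because envelopes are continuous, it suffices to check these inequalities on a countable algebra that generates the Borel sets. So the set of all $x$ and laws with these properties is Borel, and its sections are non-empty. By the Jankov--von Neumann theorem (Kechris, 1995, Theorem 18.1), such a set has a universally measurable selection. This selection agrees almost everywhere with a Borel one. For covariate values outside the target population, use any law that reproduces the data. \qed

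\subsection{Proofs of Theorem~\ref{t:policy} and of the corollaries}

\begin{proof}[Proof of Theorem~\ref{t:policy}]
Apply Theorem~\ref{t:main} with $b_c\equiv r_c$. For any $H$, the interval in (b) is non-empty. Condition (c) holds for $\theta_v=\theta_m$, as the choice $z_c=\theta_mn_c$, $w_c=\theta_mr_c$ in (\ref{e:lens}) shows. By Lemma~\ref{l:env}(iii), the vector $(\theta_0,\theta_m,a_0,a_m)$ therefore ranges over
\[
[0,1]^2\times\big[E_*[L_0],E_*[U_0]\big]\times\big[E_*[L_1],E_*[U_1]\big].
\]
Assumption 3 restricts $\theta_0$ to $[\underline\theta_0,\overline\theta_0]$. Assumption 4 requires $|\theta_m-(\theta_0+a_m-a_0)|\le\kappa_m$. Projecting on $\theta_m$ gives the result.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:point}]
The function $\psi_d(z)=\beta_d^*(z)-q_dz/p_d$ is concave and non-negative. It either vanishes identically or is positive on $(0,p_d)$. We have
\[
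q_d(U_d-\mu_{d0})=\int_0^1\psi_d(F_d(Y>y))\,dy,\qquad q_d(\mu_{d0}-L_d)=\int_0^1\psi_d(F_d(Y<y))\,dy .
\]
As $Y$ is non-degenerate, both integrals vanish if $\beta_d^*$ is linear, and both are positive otherwise. Since $0<\theta^{DiD}<1$, the identified set is a point exactly when $\beta_0^*$ and $\beta_1^*$ are linear almost everywhere.

If $\beta_d$ is linear, so is $\beta_d^*$. If $\beta_d$ is not linear, then $\beta_d(z)>q_dz/p_d$ on $(0,p_d)$. Linearity of $\beta_d^*$ would then force $z+\varepsilon+\ell_{1-d}=q_dz/p_d$ on this interval, which contradicts $p_d\ne q_d$.

Finally, linear envelopes mean $Q_d/q_d=P_d/p_d$. With $\varepsilon=0$ this gives $(q_1-p_1)(P_1/p_1-P_0/p_0)=0$, so $V$ has the same law in all four cells. The converse is immediate.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:ds}]
Part (i) holds because a pair that obeys a linear envelope is proportional. In part (ii), linearity gives $a_0=E_*[\mu_{00}(X)]$, $a_m=E_*[\mu_{10}(X)]$ and $a_v=E_*[\mu_{10}(X,C)]$. Assumptions 3 and 4 and condition (c) then give the stated set.

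With linear envelopes, (\ref{e:lens}) reads $z_c=n_ch_c$ and $w_c=r_ch_c$ for functions $h_c(x)\in[0,1]$. Given $X$, draw the following variables independently of each other and of $(D,T)$. Draw $C(m)$ and $C(v)$ with the shares $n$ and $r$. Draw $Y_0(m,c)$ and $Y_1(v,c)$ from the observed laws of $Y$ given $C=c$ in the respective cohort. Give $Y_1(m,0)$ the law of $Y_1(v,0)$. For $c\ge1$, draw $Y_1(m,c)$ from the Bernoulli law with mean $h_c$. Set all remaining potential outcomes to zero. This model reproduces the data and has the required means.

The function $R$ is concave with $R(z)\ge z$. Thus the second interval is a point exactly when $R$ is the identity. This holds if $n=r$ almost everywhere. Otherwise the choice $h_c=1\{r_c>n_c\}$ shows that it fails.
\end{proof}

\subsection{Proofs of the propositions}

\begin{proof}[Proof of Proposition~\ref{p:hard}]
The problem \textsc{Partition} asks whether some subset of given positive rationals $\omega_1,\dots,\omega_K$ with sum one has sum $1/2$. It is NP-complete (Karp, 1972). Let $p_d=q_d=1/2$ and $\varepsilon=1$. Let the course shares be $\omega_c$ in both cohorts, and let the mean outcome be $1/5$ in every cell. Then $\gamma^{bc}=0$, so $\theta_s=a_s$ for $s\in\{m,v\}$.

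The measures allowed by (a) are
\[
H(c,1)=\omega_cu_c/5,\qquad H(c,0)=4\omega_cu_c'/5,\qquad u_c,u_c'\in[1/4,3/2],
\]
subject to $\sum_c\omega_c\sigma_c=1$, where $\sigma_c=(u_c+4u_c')/5$. Condition (b) gives $a_v=\sum_c\omega_ch_c$ with $h_c=u_c/(5\sigma_c)$. Condition (c) holds for $\theta_s=a_s$, by taking $z_c=n_ch_c$ and $w_c=r_ch_c$.

We claim that $h_c\le(4-2\sigma_c)/5$, with equality exactly when $u_c=3/2$ and $\sigma_c\in\{1/2,3/2\}$. If $\sigma_c<1/2$, then $h_c\le u_c/(u_c+1)\le3/5<(4-2\sigma_c)/5$. If $1/2\le\sigma_c\le3/2$, then $h_c\le3/(10\sigma_c)\le(4-2\sigma_c)/5$, because $(2\sigma_c-1)(2\sigma_c-3)\le0$. Both cases of equality are feasible, with $u_c'=1/4$ and $u_c'=3/2$.

Summing gives $a_v\le2/5$. Equality requires every $\sigma_c$ to be $1/2$ or $3/2$. By the constraint $\sum_c\omega_c\sigma_c=1$, the courses of each kind must then have total share $1/2$. Conversely, any such partition gives equality. Hence $\rho=-1/5$ belongs to the identified set if and only if the instance of \textsc{Partition} is solvable.
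\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:sim}]
Let $G^c=Pr(Y_0(m,c)\in\cdot,C=c|T=1,X=x)$. Assumptions 3 and 4 give
\begin{equation}\label{e:sim}
\theta_v=E_*\Big[\mu_{01}(X)+q_1^{-1}\sum_{c\ge1}\int y\,dG^c-q_0^{-1}\int y\,dG^0\Big].
\end{equation}
The pair $(F^c,G^c)$ obeys $\alpha_c^*$ by Theorem~\ref{t:realloc}(i), and Lemma~\ref{l:env}(iii) gives the bounds.

Conversely, take $\theta_v\in[0,1]$ within the bounds. By the same lemma there are measures $G^c$ that satisfy (\ref{e:sim}) and for which $(F^c,G^c)$ obeys $\alpha_c^*$. Apply Theorem~\ref{t:realloc}(ii) to the $K+1$ groups. Draw a type together with $C$, from the measures $P_c^*$ in cohort $0$ and from the measures $Q_c^*$ in cohort $1$. Given the type, draw each $Y_0(m,c)$ from the kernel that produces $(F^c,G^c)$. Set $C(m)=C(v)=C$ for participants. Independently, draw $Y_1(m,c)$, $c\ge1$, from the Bernoulli law with mean $\theta_v$. Draw each $Y_1(v,c)$ from its observed law, and set $Y_1(m,0)=Y_1(v,0)$. The remaining components of $V$ are arbitrary.

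This model reproduces the data and satisfies Assumptions 1c and 3. It has $a_m=a_v$ and $\theta_m=\theta_v$, so (\ref{e:sim}) gives Assumption 4. Measurability follows as in Step 4 of the proof of Theorem~\ref{t:main}.
\end{proof}

\end{document}
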